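\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\title{Selective inference without Gaussian selection criteria,\\ with applications to ordinary cross-validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{MXT} construct an asymptotically uniform selective pivot when the selection event is affine in a vector of fixed dimension that is asymptotically Gaussian jointly with the target statistic. The cross-validation curve does not fit this framework, so they add noise to it. For independent, identically distributed data and a scalar target, we remove the Gaussian, affine and fixed-dimension requirements on the selection. The selection procedure is run unchanged on the whole sample. Our pivot is asymptotically uniform when a combinatorial entropy of the procedure is of smaller order than $\sqrt n$. It gives intervals of length $O_P(n^{-1/2})$ and reduces to the truncated Gaussian pivot in the classical case. We apply it to the ordinary $K$-fold cross-validated Lasso, with no linear model, including sparse fits with $p\gg n$. For $d$ affine constraints on sample means we find the threshold for all methods. If $\log d=o(\sqrt n)$, asymptotically exact root-$n$ inference is possible with no distributional assumption on the criteria. If $\log d/\sqrt n\to\infty$, there are problems with binary criteria in which no conditionally valid test has local power above its level.
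\end{abstract}

\section{Introduction}

When the data are used to choose a parameter, inference for that parameter should account for the choice. \emph{Selective inference} does so by conditioning on the selected model \citep{FST,LSST}. The main theorem of \citet[Theorem 1]{MXT} gives a nonparametric version of this idea. It assumes that the selection event is affine in a vector $\widetilde D$ of fixed dimension, and that $\widetilde D$ and the target statistic $T$ satisfy a joint central limit theorem. A truncated Gaussian pivot is then asymptotically uniform given the selection.

The Gaussian requirement on $\widetilde D$ excludes the example that motivated that theorem. Differences of cross-validation errors can be degenerate at first order, with non-Gaussian limits. \citet{MXT} therefore add Gaussian noise to the cross-validation curve, which changes the procedure being analyzed.

Related work relaxes other assumptions. \citet{TT17} and \citet{TRTW} treat affine selection with non-Gaussian errors. \citet{TT18}, \citet{Pan}, \citet{PPW} and \citet{BGGP} obtain model-free guarantees for randomized selection. \citet{MTT} and \citet{LMT} learn the selection event by rerunning the algorithm. The guarantee of \citet{LMT} assumes asymptotically Gaussian summaries and a Lipschitz selection probability. Cross-validation itself is handled by \citet{Lof}, \citet{KSNT} and \citet{HL}, whose methods use a Gaussian or otherwise specified law for the data. We know of no conditional guarantee for the unmodified cross-validated Lasso in a nonparametric model, even for fixed $p$.

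In this paper we need a Gaussian approximation only for $T$. We build a path of datasets through the observed one by overwriting about $\sqrt n$ observations with copies of others, and we rerun the selection along the path. The method is valid when the procedure is too simple to tell these copies from new observations. We measure this by an entropy that depends on the procedure alone, and we prove a finite-sample bound (Theorem~\ref{thm:main}). Three further results show the reach of the approach.

\begin{enumerate}
\item \textbf{Affine selection with arbitrary criteria:} We allow $\exp(o(\sqrt n))$ constraints on sample means. The summands may be discrete, degenerate or without any moments (Theorem~\ref{thm:affine}).
\item \textbf{Ordinary cross-validated Lasso:} We add no noise to the curve and hold out no data. The number of folds may grow, and $p$ may exceed $n$ if the fits are sparse (Theorem~\ref{thm:cv}).
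\item \textbf{A matching impossibility result:} One would like to drop every condition on the procedure. This cannot be done by any method, and for affine selection the threshold $\sqrt n$ above is sharp (Theorem~\ref{thm:lower}).
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:frame} defines the pivot and states the main theorem. Sections~\ref{sec:affine} and~\ref{sec:cv} contain the two applications, and Section~\ref{sec:lower} gives the negative results. Proofs are in Appendix~\ref{sec:proofs}.

\section{General framework}\label{sec:frame}

The dataset $S=(Z_1,\dots,Z_n)$ consists of i.i.d.\ draws from a law $F$ on a standard Borel space $\mathcal Z$. All objects may depend on $n$. We write $\G_nf=n^{-1/2}\sum_i(f(Z_i)-Ff)$, and $\phi$ is the standard normal density. The symbol $\lesssim$ hides a universal constant unless stated otherwise. The framework has three ingredients.

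\begin{itemize}
\item The \emph{selection procedure} $\cM$ is a measurable function of $S$. We do inference when its output lies in a finite set $\fM$, and we put $L=\log(n|\fM|)$. Any internal randomness, such as the assignment of folds, is conditioned on.

\item For $M\in\fM$, the \emph{target statistic} for the parameter $\theta_M\in\R$ is $T_M=\sqrt n(\hat\theta_M-\theta_M)/\hat\sigma_M$. We also use a \emph{score} $g_M:\mathcal Z\to[-b,b]$, computed from a pilot sample of $k$ observations.

\textbf{Example:} If $T_M=\G_n\psi_M+o_P(1)$ with $\Var_F\psi_M=1$, let $g_M$ be an estimate of $\psi_M$ clipped at $\pm b$.

\item The \emph{entropy} $H$ of the procedure measures how one part of the sample can affect the response to another part. For $I\subset[n]$, let $(w,z)$ be the dataset with entries $w\in\mathcal Z^I$ on $I$ and $z$ elsewhere. Define
\[
e^{H}=\max_{M\in\fM}\ \max_{I}\ \max_{w_1,\dots,w_n\in\mathcal Z^I}\ \#\Big\{\big(\one\{\cM(w_l,z)=M\}\big)_{l\le n}:z\in\mathcal Z^{[n]\setminus I}\Big\}.
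\]

\textbf{Example:} A family of $Q$ polynomials of degree at most $q$ in $d$ variables has at most
\begin{equation}\label{eq:warren}
(50\,qQ)^d
\end{equation}
sign patterns in $\{-1,0,1\}^Q$ \citep{War,PR}. Suppose each selection event is determined by the signs of $Q$ such polynomials at a sum $\sum_iD_i(Z_i)\in\R^d$. Then $z$ enters only through its partial sum, so $H\le d\log(50\,nqQ)$. In fixed dimension, the Lasso, forward stepwise and AIC therefore have $H=O(\log n)$.
\end{itemize}

\subsection{Selective pivot}\label{sec:pivot}

Fix $b,R\ge1$ and an integer $k$ with $8bR\sqrt n\le k\le n/10$. Put $\kappa=2bR/\sqrt n$. Having observed $\cM(S)=M\in\fM$, we proceed as follows.

\begin{enumerate}
\item For each $i\le n$, draw the arrival times $\tau_{i0}<\tau_{i1}<\cdots$ of an independent unit-rate Poisson process. Call a pair $(i,j)$ with $j\ge1$ \emph{live} if $\tau_{ij}\le e^\kappa\tau_{i0}$. Keep the first $k$ live pairs in lexicographic order, or all of them if there are fewer. Let $I$ be the set of positions $i$ in the kept pairs.

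\item Group the first $2kr$ observations outside $I$ into $r=\lfloor(n-k)/(2k)\rfloor$ blocks of size $2k$, and pick one block uniformly at random. Use its first half as the pilot sample for $g=g_M$. Copy observations from its second half to the kept pairs, one for each pair, and call them $Z_{ij}$. Set $Z_{i0}=Z_i$.

\item For $|h|\le R$, let $Z_i(h)$ be the candidate $Z_{ij}$ that minimizes
\begin{equation}\label{eq:race}
\tau_{ij}\exp\{-h\,g(Z_{ij})/\sqrt n\},
\end{equation}
with ties resolved by right-continuity in $h$. Let $S(h)=(Z_i(h))_{i\le n}$.

\item Draw $U\sim\mathrm{Unif}(0,R)$ and form the \emph{truncation set} $\cT=\{h\in[-U,R-U]:\cM(S(h))=M\}$.
\end{enumerate}

The \emph{selective pivot} is $\cP=\cP(T_M)$, where
\begin{equation}\label{eq:pivot}
\cP(t)=\frac{\int_{\cT\cap(-\infty,0]}\phi(t+h)\,dh}{\int_{\cT}\phi(t+h)\,dh}.
\end{equation}
The logarithm of \eqref{eq:race} is affine in $h$, so each candidate wins on an interval. Hence $S(h)$ takes at most $k+1$ values, and $\cT$ is found with at most $k$ reruns. Almost surely $S(h)=S$ near $h=0$, so $\cP(t)$ is well defined and strictly increasing in $t$. The confidence interval is
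\[
\mathrm{CI}=\big\{\theta:\ \alpha/2<\cP\big(\sqrt n(\hat\theta_M-\theta)/\hat\sigma_M\big)\le1-\alpha/2\big\}.
\]
The random draws above are used only for inference and do not affect the selected model.

We measure the error of the pivot by
\[
\Delta=\sum_{M\in\fM}\Pb(\cM=M)\int_0^1\big|\Pb(\cP\le\alpha\mid\cM=M)-\alpha\big|\,d\alpha .
\]
The law $F$ enters our bound only through the linearization error of the target,
\[
\eta=\sum_{M\in\fM}\E\Big[\one\{\cM=M\}\min\big\{1,\ R|T_M-\G_ng_M|+R^2|\Var_Fg_M-1|\big\}\Big].
\]
In this definition, $g_M$ is computed from a pilot sample independent of $S$.

\begin{theorem}[Valid pivot without Gaussian selection criteria]\label{thm:main}
For every law $F$ and every selection procedure,
\begin{equation}\label{eq:main}
\Delta\lesssim\eta+bR\sqrt{\frac{k(H+L)}{n}}.
\end{equation}
\end{theorem}

\noindent\textbf{Remarks}
\begin{itemize}
\item[--] A distribution function $G$ on $[0,1]$ satisfies $\sup_\alpha|G(\alpha)-\alpha|^2\le2\int_0^1|G(\alpha)-\alpha|\,d\alpha$. So if $\Delta\to0$ and $\Pb(\cM=M)$ stays away from zero, then $\cP$ converges to $\mathrm{Unif}(0,1)$ given $\cM=M$. Even if every model is rare, the conditional coverage error of $\mathrm{CI}$, averaged over the selected model, is at most $2\sqrt{2\Delta}$.
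\item[--] Suppose $F$ and $\fM$ are fixed, each $T_M$ is asymptotically linear, and its influence function is estimated consistently in $L^2(F)$. Take $k=\lceil8bR\sqrt n\rceil$ and let $b,R\to\infty$ slowly enough. Then $\Delta\to0$ whenever $H=o(\sqrt n)$.
\item[--] The race \eqref{eq:race} is the usual Poisson representation of exponential tilts \citep{Mad}. Placing the observed data at a random point of a path follows \citet{BC}. Passing off copies as new observations is the idea of sample amplification \citep{AGSV}.
\end{itemize}

The proof compares $\cP$ with an oracle pivot $\cP^\circ$. The oracle follows the same steps, except that its block consists of $2k$ new draws from $F$. Theorem~\ref{thm:main} follows from the next two lemmas.

\begin{lemma}[Oracle pivot]\label{lem:oracle}
There is a random variable $\cP^*$ that is exactly uniform given $\cM=M$, for every $M\in\fM$ of positive probability, such that
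\[
\E\big[\one\{\cM\in\fM\}\,|\cP^\circ-\cP^*|\big]\lesssim\eta+bR\sqrt{\kappa\log(2|\fM|)}.
\]
\end{lemma}

\begin{lemma}[Copies can replace new observations]\label{lem:copy}
For every $\alpha\in(0,1)$ and every function $t=t(S)$,
\[
\E\Big[\one\{\cM\in\fM\}\,\big|\Pb(\cP(t)\le\alpha\mid S)-\Pb(\cP^\circ(t)\le\alpha\mid S)\big|\Big]\lesssim\sqrt{\frac{k(H+L)}n}.
\]
\end{lemma}

\subsection{Length of the intervals}

An independent uniform variable is also a valid pivot, so validity must be accompanied by a statement about power. The proposition below provides one, and relates $\cP$ to the classical construction.

\begin{proposition}[Root-$n$ length and the Gaussian case]\label{prop:power}
Suppose that $R\to\infty$, that the right side of \eqref{eq:main} tends to zero, and that $\liminf\Pb(\cM=M)>0$.
\begin{enumerate}
\item[(a)] For every $x>0$,
\[
\limsup\Pb\Big(\cM=M,\ \mathrm{CI}\not\subset\big[\theta_M-x\hat\sigma_M/\sqrt n,\ \theta_M+x\hat\sigma_M/\sqrt n\big]\Big)\le\frac2{\alpha x}.
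\]
\item[(b)] Suppose $\{\cM=M\}$ differs by probability $o(1)$ from $\{\G_nD\le a\}$, where $D$ has a fixed number of coordinates, possibly none. Assume that $\|D\|_2^2$ is uniformly integrable, that the variances of the coordinates stay away from zero, and that $\Cov_F(D,g_M)\to\gamma$ in probability. Let $\cP^{TG}$ be \eqref{eq:pivot} at $t=T_M$, with $\cT$ replaced by $\{h:\G_nD+h\gamma\le a\}$. Then $\cP-\cP^{TG}\to0$ in probability given $\cM=M$.
\end{enumerate}
\end{proposition}

Here $\cP^{TG}$ is the truncated Gaussian distribution function used by \citet{LSST} and \citet{MXT}. With no constraints, (b) says that we recover the $z$-test when the selection has probability tending to one.

\section{Inference after affine selection with arbitrary criteria}\label{sec:affine}

Consider a single selection event
\begin{equation}\label{eq:affine}
\cS=\Big\{\sum_{i=1}^nD(Z_i)\le a\Big\},
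\end{equation}
where $D:\mathcal Z\to\R^d$ is any measurable map and the inequality is coordinatewise. Theorem~\ref{thm:main} and \eqref{eq:warren} cover $d\log n=o(\sqrt n)$. A variant of the pivot covers exponentially more constraints, by predicting $\cS$ from the first $n'=n-2k$ observations.

Let $r=\lfloor n/(2k)\rfloor$. Let $Y_1,\dots,Y_r\in\R^d$ be the sums of $D$ over the last $r$ consecutive blocks of size $2k$. Let $\hat y_j$ be the $\lceil3(r-1)/4\rceil$-th smallest of $Y_{1j},\dots,Y_{r-1,j}$, and set
\[
\cS'=\Big\{\sum_{i\le n'}D(Z_i)+\hat y\le a\Big\}.
\]
Compute the pivot for the event $\cS'$ and the dataset $(Z_1,\dots,Z_{n'})$, using the last $2k$ observations as the block in step 2. If $\cS'$ fails, set $\cP=1/2$. We still condition on the original event $\cS$, and $\Delta$ refers to that event.

\begin{theorem}[Valid pivot after exponentially many constraints]\label{thm:affine}
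Let $\eta'=\E\min\{1,\,R|T-\G_{n'}g|+R^2|\Var_Fg-1|\}$. For every $F$, $D$ and $a$,
\[
\Pb(\cS\,\triangle\,\cS')\lesssim\sqrt{\frac{k\log(2d)}n}
\qquad\text{and}\qquad
\Delta\lesssim\eta'+bR\sqrt{\frac{k\log(2d)}n}.
\]
If the last bound tends to zero, $R\to\infty$ and $\liminf\Pb(\cS)>0$, then Proposition~\ref{prop:power} holds for this pivot.
\end{theorem}

For an asymptotically linear target as in the remarks above, the only condition on the selection is thus $\log d=o(\sqrt n)$. The proof adapts the argument of \citet{Kane} for the noise sensitivity of intersections of halfspaces. The additional point is that the upper quartile predicts the effect of the missing block without knowledge of $F$.

\section{Inference after ordinary cross-validated Lasso}\label{sec:cv}

\subsection{$K$-fold cross-validation and its entropy}

Let $Z=(x,y)\in\R^{p+1}$. For $Q\subset[n]$ put $G_Q=|Q|^{-1}\sum_{i\in Q}Z_iZ_i^\top$, and write $v(\beta)=(-\beta,1)$. The Lasso fit $\hat\beta^Q(\lambda)$ minimizes
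\[
\tfrac12\,v(\beta)^\top G_Qv(\beta)+\lambda\|\beta\|_1 .
\]
A solution of minimal support has an invertible active block of $G_Q$. Among the solutions with an invertible active block, we take the first in a fixed order of sign vectors.

Fix folds $I_1,\dots,I_K$ of size at most $2n/3$ and a finite grid $\Lambda\subset(0,\infty)$. The \emph{fitting sets} are $[n]$ and the complements $I_f^c$. Let $\lambda^{cv}$ be the smallest minimizer over $\Lambda$ of
\[
Err(\lambda)=\sum_{f=1}^K\frac1{|I_f|}\sum_{i\in I_f}\big(y_i-x_i^\top\hat\beta^{I_f^c}(\lambda)\big)^2 .
\]
Let $E$ be the support of $\hat\beta^{[n]}(\lambda^{cv})$. The output $M$ may be $E$ alone, or $E$ together with the signs or $\lambda^{cv}$. We do not condition on the fits within the folds.

\begin{proposition}[Entropy of cross-validation]\label{prop:entropy}
The cross-validated Lasso has $H\lesssim Kp^2\big(p+\log(n|\Lambda|)\big)$.
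\end{proposition}

\subsection{Validity of the pivot}

For $E\neq\emptyset$ the target is a coordinate $j=j(M)\in E$ of $\beta_E^*=(\E x_Ex_E^\top)^{-1}\E x_Ey$. We estimate it by least squares, with the sandwich standard error. The standardized influence function is
\begin{equation}\label{eq:psi}
\psi_M(z)=(u^\top z)(v^\top z)/\sigma_M,\qquad u=(\E x_Ex_E^\top)^{-1}e_j,\qquad v=v(\beta_E^*).
\end{equation}
Here vectors are padded with zeros, and $\sigma_M^2=\E(u^\top Z)^2(v^\top Z)^2$. The score $g_M$ is the plug-in estimate $\hat\psi_M$ from the pilot sample, clipped at $\pm b$. Statistics that are undefined are set to zero. We take
\[
b=\log^2n,\qquad k=\lceil8\sqrt n\log^3n\rceil,\qquad 1\le R\le\log n .
\]

When $p$ grows we use the following assumptions, with constants $A<\infty$ and $\rho\in(0,1)$.
\begin{itemize}
\item \textbf{Moment assumption:} $\E\exp\{(w^\top Z)^2/A\}\le2$ for every unit vector $w$. The eigenvalues of $\E xx^\top$ are at least $1/A$, and $\sigma_M\ge1/A$ whenever $1\le|E|\le s$.
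\item \textbf{Sparsity assumption:} Let $J$ be the set of predictors $j$ with $|(G_Qv(\hat\beta^Q(\lambda)))_j|\ge\rho\lambda$ for some fitting set $Q$ and some $\lambda\in\Lambda$. Then $\Pb(|J|\le s)\to1$.
\end{itemize}
The set $J$ is observable. It consists of the predictors that are active or nearly active in some fit. Neither assumption requires a linear model.

\begin{theorem}[Valid pivot after ordinary cross-validation]\label{thm:cv}
Fix $\epsilon>0$. In each case below $\Delta\to0$, where the sum is over all outputs with $E\ne\emptyset$. Proposition~\ref{prop:power} holds for every such output whose probability stays away from zero.
\begin{enumerate}
\item[(a)] The law $F$ and the dimension $p$ are fixed, $\E\|Z\|_2^4<\infty$, $\E xx^\top$ is invertible, and all $\sigma_M$ are positive. Moreover $K\log(n|\Lambda|)\le n^{1/2-\epsilon}$, and $R\to\infty$ slowly enough.
\item[(b)] The moment and sparsity assumptions hold, and
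\[
K\big(s\log(np|\Lambda|)\big)^3\le n^{1/2-\epsilon},\qquad R\to\infty,\qquad R=o(\sqrt n\,\min\Lambda).
\]
In this case the reruns in step 4 use only the predictors in $J$.
\end{enumerate}
\end{theorem}

Part (a) is the fixed-dimensional setting of \citet{MXT}, without their added noise. In part (b) the conditioning event is still that of the cross-validated Lasso on all $p$ predictors. Neither part requires a limit law for $Err$, or a gap between its smallest values.

\section{Limits of selective inference}\label{sec:lower}

\citet{TRTW} showed that the truncated Gaussian pivot can fail in high dimensions. The next theorem applies to all tests. Let $Z=(Y,X)\in\{-1,1\}\times\{0,1\}^d$ and $\theta=\E Y$. Consider the affine event
\[
\cS=\Big\{\sum_{i=1}^nX_{ij}\le t-1\ \text{ for all }j\le d\Big\}.
\]
Call a sequence of possibly randomized tests $\varphi_n$ of $\theta=0$ \emph{conditionally valid} if
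\begin{equation}\label{eq:valid}
\limsup_n\ \sup_{F:\,\theta=0}\E_F\big[(\varphi_n-\alpha)\one_{\cS}\big]\le0 .
\end{equation}
This requires conditional level $\alpha$ only along sequences for which $\Pb(\cS)$ stays away from zero.

\begin{theorem}[No valid test has local power beyond the threshold]\label{thm:lower}
Suppose $\log d/\sqrt n\to\infty$. There are thresholds $t=t_n$ and conditional laws of $X$ given $Y$ with the following property. Let $F_{n,h}$ have this conditional law and $\theta=h/\sqrt n$. For every $h>0$ we have $\Pb_{F_{n,h}}(\cS)\to1$, and every conditionally valid sequence of tests satisfies
\[
\limsup_n\E_{F_{n,h}}\varphi_n\le\alpha .
\]
\end{theorem}

\noindent\textbf{Remarks}
\begin{itemize}
\item[--] Suppose instead that $\log d=o(\sqrt n)$. Apply Theorem~\ref{thm:affine} with $g(Z)=Y$, $b=1$, $k=\lceil8R\sqrt n\rceil$ and $R\to\infty$ slowly. The resulting test satisfies \eqref{eq:valid}, and it has the local power of the $z$-test whenever $\Pb(\cS)\to1$. So the threshold separates no loss of local power from total loss.

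\item[--] For the pivot of Section~\ref{sec:pivot}, the condition $H=o(\sqrt n)$ is also sharp up to a logarithm. Let $\sqrt n\ll m\le n$, and let $g=Y$ be a symmetric sign. Give each observation with $Y=1$, with probability $m/n$, a uniform label from $[n^3]$. Select if there are at most $m$ labels and they are distinct. This event has probability tending to one. Counting label sets gives $H=O(m\log n)$. For $h<0$ only unlabeled copies enter $S(h)$. For any fixed $h>0$, of order $h\sqrt n$ copies with $Y=1$ have entered and stay, and with probability tending to one some label is repeated. Hence $\cT$ is an interval from $-U$ to $o_P(1)$, and $\cP\to1$ in probability.
\end{itemize}

\section{Conclusion}

Conditional inference for an asymptotically linear target does not require Gaussian selection criteria. A bound on the complexity of the selection is enough, and some such bound is necessary. In particular, cross-validation need not be randomized.

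Our results are limited to i.i.d.\ data and scalar targets, whereas the theorem of \citet{MXT} is stated for any vector statistic with a joint Gaussian limit. We do not cover leave-one-out cross-validation. We also do not claim that the rate in \eqref{eq:main} or the sparsity range in Theorem~\ref{thm:cv}(b) is optimal. It remains open whether a different pivot can handle every procedure with $\sqrt n\ll H\ll n$.

\appendix
\section{Proofs}\label{sec:proofs}

We first collect three facts. Of the restrictions on $k$, these facts and Lemma~\ref{lem:oracle} use only $k\ge4n\kappa$ and $\kappa\le1/8$.

\paragraph{A maximal inequality.} Let $X_1,\dots,X_m$ be independent. Suppose that, given the $X_i$, the vector $(f_i(X_i))_{i\le m}$ takes at most $\mathcal N$ values as $f$ ranges over a class, and that $|f_i(X_i)|\le W_i$. Symmetrization, the sub-Gaussian bound for a finite maximum and Cauchy--Schwarz give
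\begin{equation}\label{eq:max}
\E\sup_f\Big|\sum_i\big(f_i(X_i)-\E f_i(X_i)\big)\Big|\lesssim\big(\E\log2\mathcal N\big)^{1/2}\Big(\sum_i\E W_i^2\Big)^{1/2}.
\end{equation}
Our suprema are over Borel parameter sets, so they are universally measurable.

\paragraph{Tilts.} For $|g|\le b$ put $\bar g=g-Fg$, $\varsigma^2=\Var_Fg$ and $\Gamma(u)=\log Fe^{u\bar g}$. Let $F_h$ have density $\exp\{h\bar g/\sqrt n-\Gamma(h/\sqrt n)\}$ with respect to $F$. For $|h|\le2R$ this density lies in $[e^{-2\kappa},e^{2\kappa}]$. Therefore $\Gamma''(h/\sqrt n)=\Var_{F_h}g$ is within a factor $e^{2\kappa}$ of $\varsigma^2$. Integrating, for $|h|\le R$,
\begin{equation}\label{eq:tilt}
\sqrt n\,\Gamma'(h/\sqrt n)=h\varsigma^2(1+O(\kappa)),\qquad
1+\chi^2(F_h,F)=e^{\Gamma(2h/\sqrt n)-2\Gamma(h/\sqrt n)}\le e^{2h^2\varsigma^2/n}.
\end{equation}

\paragraph{The complete oracle path.} The number of $j\ge1$ with $\tau_{ij}\le e^x\tau_{i0}$ is geometric with mean $e^x-1$. For $x\le2\kappa$ its first two moments are $O(\kappa)$. So the number $N$ of live pairs has mean at most $2n\kappa$ and variance $O(n\kappa)$. By Chebyshev's inequality, $\Pb(N>k)\lesssim1/(n\kappa)\le\kappa$.

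Attach a new draw $Z_{ij}\sim F$ to every pair with $j\ge1$, and minimize \eqref{eq:race} over all $j$. A pair that is not live cannot win for $|h|\le R$. This \emph{complete path} therefore equals the oracle path unless $N>k$. We use it whenever we analyze the law of the oracle path.

The points $(\tau_{ij},Z_{ij})_{j\ge0}$ form a Poisson process with intensity $d\tau\,F(dz)$. Given the pilot sample, the mapping theorem shows that
\begin{equation}\label{eq:map}
\big(\tau_{ij}e^{-hg(Z_{ij})/\sqrt n},\,Z_{ij}\big)_{j\ge0}\ \text{ is Poisson with intensity proportional to }\ d\tau\,F_h(dz).
\end{equation}
In particular, $S(h)$ is an i.i.d.\ sample from $F_h$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:oracle}}]
Condition on the pilot sample. For each $M\in\fM$, selected or not, build the complete path with $g=g_M$, using the same times and draws for all $M$.

\emph{Step 1: an exact pivot.} Fix $M$ and put $\tau'_{ij}=\tau_{ij}e^{Ug(Z_{ij})/\sqrt n}$. Call $(i,j)$ \emph{retained} if $\tau'_{ij}\le e^\kappa\min_l\tau'_{il}$. For each $i$, list the marks $Z_{ij}$ and the ratios $\tau'_{ij}/\min_l\tau'_{il}$ of the retained points, in increasing order of ratio. Let $O$ be the collection of these lists.

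For $c\in[0,R]$, the winner at $h=c-U$ minimizes $\tau'_{ij}e^{-cg(Z_{ij})/\sqrt n}$, so it is retained. Hence $S(c-U)$ is a function of $(O,c)$. The set
\[
B=\{c\in[0,R]:\cM(S(c-U))=M\}
\]
is therefore determined by $O$, and $\{\cM(S)=M\}=\{U\in B\}$.

Apply \eqref{eq:map} with $h=-c$. Given $U=c$, the number of retained points and their ratios have a law that does not depend on $c$. The retained marks are i.i.d.\ from $F_{-c}$, given that number and those ratios. So the density of $U$ given $O$ is proportional on $[0,R]$ to $e^{\ell(c)}$, where
\[
\ell(c)=\sum_{\text{retained}}\big\{-c\,\bar g(Z_{ij})/\sqrt n-\Gamma(-c/\sqrt n)\big\}.
\]
On $\{\cM(S)=M\}$ define $\cP^*=\int_{B\cap[0,U]}e^\ell\big/\int_Be^\ell$. By the probability integral transform, $\cP^*$ is uniform given $O$ and $U\in B$.

\emph{Step 2: the weights are nearly Gaussian.} The pair $(i,0)$ is always retained. Any other retained pair has $\tau_{ij}\le e^{2\kappa}\tau_{i0}$. Let $N_i'$ be the number of $j\ge1$ satisfying this inequality, and let $\bar N=n^{-1}\sum_iN_i'$. These counts do not depend on $M$.

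Let $\xi_i$ be the sum of $\bar g(Z_{ij})$ over the retained $j\ge1$, so that $|\xi_i|\le2bN_i'$. Position $i$ has $e^\kappa$ retained points on average, and $\E\bar g(Z_i)=0$. Thus $\E[\xi_i\mid U]=e^\kappa\Gamma'(-U/\sqrt n)$. Put $\Xi_M=n^{-1/2}\sum_i(\xi_i-\E[\xi_i\mid U])$. By \eqref{eq:max},
\begin{equation}\label{eq:xi}
\E\max_M|\Xi_M|\lesssim b\sqrt{\kappa\log(2|\fM|)}.
\end{equation}
The total number $n^*$ of retained points lies between $n$ and $n(1+\bar N)$. For $U+h\in[0,R]$, \eqref{eq:tilt} gives
\begin{align*}
\ell'(U+h)&=-\G_ng-\Xi_M-\sqrt n\,e^\kappa\,\Gamma'\Big(\frac{-U}{\sqrt n}\Big)+\frac{n^*}{\sqrt n}\,\Gamma'\Big(\frac{-U-h}{\sqrt n}\Big)\\
&=-\G_ng-\Xi_M-h\varsigma^2+O\big(Rb^2(\kappa+\bar N)\big).
\end{align*}
The derivative of $\log\phi(T_M+h)$ is $-T_M-h$. Throughout the window, $e^{\ell(U+h)-\ell(U)}$ and $\phi(T_M+h)/\phi(T_M)$ therefore agree within a factor $e^{\varepsilon_M}$, where
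\begin{equation}\label{eq:eps}
\varepsilon_M\lesssim R|T_M-\G_ng_M|+R^2|\Var_Fg_M-1|+R|\Xi_M|+b^2R^2(\kappa+\bar N).
\end{equation}
On $\{\cM=M,\,N\le k\}$ we have $\cT=B-U$, so $|\cP^\circ-\cP^*|\lesssim\min\{1,\varepsilon_M\}$. Take expectations and use \eqref{eq:xi}, $\E\bar N\lesssim\kappa$, $\Pb(N>k)\lesssim\kappa$ and $\min\{1,x\}\le\sqrt x$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:copy}}]
Condition on the arrival times, on $U$ and on $Z_I=(Z_i)_{i\in I}$. The blocks $B_1,\dots,B_r$ are then i.i.d.\ with law $F^{2k}$.

For $M\in\fM$ and any block $B\in\mathcal Z^{2k}$, steps 2 and 3 produce entries $w(h;M,B)\in\mathcal Z^I$ on $I$. Take $z$ with $\cM(Z_I,z)=M$, and take $t\in\R$. Let $f_{M,z,t}(B)$ be the indicator that \eqref{eq:pivot} is at most $\alpha$ when the truncation set is
\[
\{h\in[-U,R-U]:\cM(w(h;M,B),z)=M\}.
\]
Here $z$ is a free parameter, unrelated to $B$. Under our conditioning this class of functions is not random.

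We count its patterns on any $r$ blocks. For fixed $M$, the $r$ paths visit at most $r(k+1)\le n$ points of $\mathcal Z^I$. As $z$ varies, there are thus at most $e^H$ possible lists of $r$ truncation sets. For each list, monotonicity in $t$ leaves at most $r+1$ indicator vectors. The total is at most $|\fM|e^H(r+1)$. Since $r\ge n/(3k)$, \eqref{eq:max} gives
\[
\E\sup_{M,z,t}\Big|\frac1r\sum_{l\le r}f_{M,z,t}(B_l)-\int f_{M,z,t}\,dF^{2k}\Big|\lesssim\sqrt{\frac{k(H+L)}n}.
\]
Because the bound is uniform, we may substitute $M=\cM(S)$, $z=(Z_i)_{i\notin I}$ and $t=t(S)$. Given $S$, the arrival times and $U$, the average is then the probability that $\cP(t)\le\alpha$. The integral is the corresponding probability for $\cP^\circ(t)$. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Lemma~\ref{lem:copy}, integrated over $\alpha$, we may replace $\cP$ by $\cP^\circ$ in $\Delta$. Since $\int_0^1|\one\{\cP^\circ\le\alpha\}-\one\{\cP^*\le\alpha\}|\,d\alpha=|\cP^\circ-\cP^*|$, the result follows from Lemma~\ref{lem:oracle} and $\kappa\le k/n$.
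\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:power}}]
We first work with the oracle. Its pilot sample is independent of $S$, so $\eta\to0$ implies $\Var_Fg_M\to1$ in probability. On $\{\cM=M\}$, the statistic $T_M$ is then tight and $\varepsilon_M\to0$ in probability. Also $\kappa\to0$.

(a) Let $m_-=\int_{\cT\cap(-\infty,0]}\phi(T_M+h)\,dh$. Let $\Pi$ be the law of $U$ given $O$. As $R\to\infty$, the integral of $\phi(T_M+h)$ over the window tends to one in probability on $\{\cM=M\}$. By \eqref{eq:eps}, on this event $m_-=\Pi(B\cap[0,U])+o_P(1)$. The set $\{c\in B:\Pi(B\cap[0,c])\le y\}$ has $\Pi$-measure at most $y$. Hence
\begin{equation}\label{eq:mass}
\limsup\Pb(\cM=M,\ m_-\le y)\le y .
\end{equation}
The density $\phi(T_M+x+h)$ is proportional in $h$ to $e^{-xh}\phi(T_M+h)$, so
\[
1-\cP^\circ(T_M+x)\le\frac1{m_-}\int_0^\infty e^{-xh}\phi(T_M+h)\,dh\le\frac1{2x\,m_-}.
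\]
Thus $\limsup\Pb(\cM=M,\ \cP^\circ(T_M+x)\le1-\alpha/2)\le1/(\alpha x)$. The event $\cP^\circ(T_M-x)>\alpha/2$ is treated symmetrically. Lemma~\ref{lem:copy} transfers both bounds to $\cP$, and monotonicity gives (a).

(b) Fix $h$. By \eqref{eq:tilt} and \eqref{eq:map}, the law of $S(h)$ is contiguous to that of $S$. The affine description of the selection event therefore also holds for $S(h)$, up to probability $o(1)$.

Given the pilot sample, $n^{-1/2}\sum_i\{D(Z_i(h))-D(Z_i)\}$ is a sum of independent terms. Its mean is $\int_0^h\Cov_{F_u}(D,g)\,du=h\gamma+o_P(1)$. Each squared difference is at most $2\sum_{j\text{ live}}(\|D(Z_{ij})\|_2^2+\|D(Z_i)\|_2^2)$, so its variance is $O(\kappa)$. By the Lindeberg theorem, each coordinate of $\G_nD+h\gamma-a$ lies within $o(1)$ of zero with probability $o(1)$. Hence the indicators of $\cM(S(h))=M$ and of $\G_nD+h\gamma\le a$ agree with probability tending to one.

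By Fubini's theorem and tightness, the numerators of $\cP^\circ$ and $\cP^{TG}$ differ by $o_P(1)$ on $\{\cM=M\}$, and so do the denominators. With \eqref{eq:mass}, this proves (b) for $\cP^\circ$. Since $\cP^{TG}$ is a function of $S$, Lemma~\ref{lem:copy} applied on a fine finite grid of levels proves it for $\cP$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:affine}}]
Let $u_j(y)=\Pb(Y_{1j}<y)-\Pb(Y_{1j}>y)$. Then $|u_j|\le1$ and $\E u_j(Y_{1j})=0$. Put $W=\sum_{i\le n'}D(Z_i)$. Let $V$ be the first index $j$ with $W_j+Y_{rj}>a_j$, and let $V=\infty$ on $\cS$. Terms indexed by $\infty$ are zero. Define
\[
\pi=\Pb(\cS\mid Z_1,\dots,Z_{n'}),\qquad \mu=\E[u_V(Y_{rV})\mid Z_1,\dots,Z_{n'}].
\]
The index $V$ is symmetric in the $r$ blocks. By \eqref{eq:max},
\begin{equation}\label{eq:mu}
\E\mu=\E\,\frac1r\sum_{l\le r}u_V(Y_{lV})\le\E\max_j\Big|\frac1r\sum_{l\le r}u_j(Y_{lj})\Big|\lesssim\sqrt{\frac{\log(2d)}r}.
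\end{equation}

We next show that $\mu\ge\pi(1-\pi)$. Write $Y=Y_r$, and let $Y'$ be an independent copy, with first violated index $V'$. Then
\[
2\mu=\E\big[\sign(Y_V-Y'_V)+\sign(Y'_{V'}-Y_{V'})\mid W\big].
\]
The integrand is zero if $V=V'$. If $V<V'$, its first term is $1$, so it is nonnegative, and it equals $1$ when $V'=\infty$. The case $V'<V$ is symmetric. This proves the claim.

Let $\Omega$ be the event that, for every $j$, the law of $Y_{1j}$ gives mass at least $5/8$ to $(-\infty,\hat y_j]$ and at most $7/8$ to $(-\infty,\hat y_j)$. It depends only on the first $n'$ observations. The Dvoretzky--Kiefer--Wolfowitz inequality gives $\Pb(\Omega^c)\le2d\,e^{-(r-1)/32}$. There are two cases.
\begin{itemize}
\item On $\Omega\cap\cS'$, a violated coordinate has $Y_{rj}>\hat y_j$, and hence $u_j(Y_{rj})\ge1/4$. So $\mu\ge(1-\pi)/4$.
\item On $\Omega\setminus\cS'$, some $j$ has $W_j+\hat y_j>a_j$, and $\cS$ requires $Y_{rj}<\hat y_j$. So $\pi\le7/8$ and $\mu\ge\pi/8$.
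\end{itemize}
As $\mu\ge0$ everywhere, $\Pb(\cS\triangle\cS')\le8\E\mu+\Pb(\Omega^c)$. The first bound follows from \eqref{eq:mu} and $\min\{1,2de^{-(r-1)/32}\}\lesssim\sqrt{\log(2d)/r}$.

The last $2k$ observations are independent of the first $n'$. Our pivot is therefore the oracle pivot for $\cS'$ at sample size $n'$. Lemma~\ref{lem:oracle} and the oracle part of the proof of Proposition~\ref{prop:power} apply to it. (The bound \eqref{eq:eps} holds pointwise, so $T$ may use all $n$ observations.) Replacing $\cS'$ by $\cS$ changes $\Delta$ and each joint probability by at most $\Pb(\cS\triangle\cS')$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:entropy}}]
We count sign patterns in two stages, in the manner of \citet{GJ}. Fix $I$ and $w_1,\dots,w_n$. The outputs $\cM(w_l,z)$ depend on $z$ only through its $K$ foldwise sums of outer products. These form a vector $\xi$ with $d=K(p+1)^2$ coordinates, and every Gram matrix is affine in $\xi$.

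Fix $l$, a fitting set, a penalty and a sign vector. By Cramer's rule, invertibility of the active block and the Karush--Kuhn--Tucker (KKT) conditions are decided by at most $2p+1$ polynomials in $\xi$ of degree at most $p+1$. In all there are at most $n(K+1)|\Lambda|3^p(2p+1)$ such polynomials. Their signs determine the sign vector of every fit.

Given these signs, each $Err(\lambda)$ is a fixed rational function of $\xi$. Its denominator is a product of $K$ squared nonzero determinants. All comparisons between penalties are then decided by at most $n|\Lambda|^2$ polynomials of degree at most $4Kp+1$. Apply \eqref{eq:warren} to both stages and multiply the counts.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cv}}]
(a) There are finitely many functions $\psi_M$, and $T_M=\G_n\psi_M+o_P(1)$ for each. The estimate $\hat\psi_M$ is a quadratic form with consistent coefficients. Since $\E\|Z\|_2^4<\infty$ and $b\to\infty$, we get $g_M\to\psi_M$ in $L^2(F)$ in probability. For an independent pilot sample this gives $\G_n(g_M-\psi_M)=o_P(1)$. So $\eta\to0$ if $R$ grows slowly enough. Proposition~\ref{prop:entropy} gives $H+L=O(n^{1/2-\epsilon})$, and Theorem~\ref{thm:main} applies.

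(b) Constants may now depend on $A$. Put $L_s=s\log(np|\Lambda|)$. Since $E\subset J$, we may restrict $\fM$ to outputs with $1\le|E|\le s$ at a cost of $o(1)$. Then $L\lesssim L_s$. Call a vector \emph{sparse} if it has at most $s+2$ nonzero entries.

\emph{Step 1: linearization.} This is a uniform-in-submodel argument, as in \citet{KBB}. Suppose $W$ satisfies $\E\exp(c|W|^{1/2})\le2$ for a constant $c>0$. By \citet[Theorem 3.1]{KC}, the mean of $\nu$ independent copies is within $O(\sqrt{x/\nu}+x^2/\nu)$ of $\E W$ with probability at least $1-2e^{-x}$.

Let $\nu\ge\sqrt n$, so that $L_s^3\le\nu$, and put $\delta_\nu=\sqrt{L_s/\nu}$. Apply the inequality to products of two or four linear forms. Take a union bound over $1/8$-nets of the sparse unit vectors on each support; there are $e^{O(L_s)}$ choices. By multilinearity, the empirical measure $\Pb_\nu$ of $\nu$ observations satisfies, with probability at least $1-n^{-2}$,
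\begin{equation}\label{eq:sparse}
\sup_{u_l\text{ sparse, unit}}\Big|(\Pb_\nu-F)\prod_{l\le q}u_l^\top Z\Big|\lesssim\delta_\nu,\qquad q=2,4 .
\end{equation}
We work on the event that this holds for every fitting set and for the independent pilot sample.

In \eqref{eq:psi}, the vectors $u,v$ are sparse and of bounded norm. By \eqref{eq:sparse}, the plug-in estimates $\hat u,\hat v,\hat\sigma$ from $\nu$ observations have errors $O(\delta_\nu)$, uniformly in $M$. For the full sample, the normal equations give $\hat\theta_M-\theta_M=\hat u^\top(G_{[n]}-\E ZZ^\top)v$. Hence
\[
\max_M|T_M-\G_n\psi_M|\lesssim\sqrt n\,\delta_n^2=L_s/\sqrt n .
\]
Given the pilot sample, $\hat\psi_M-\psi_M$ has sub-exponential norm $O(\delta_k)$. Bernstein's inequality yields $\max_M|\G_n(\hat\psi_M-\psi_M)|=O_P(L_s/\sqrt k)$.

The clipping error $\hat\psi_M-g_M$ has sub-exponential norm $O(1)$ and is nonzero with probability exponentially small in $b$. By Cauchy--Schwarz its $l$-th absolute moment is at most $e^{-cb}C^l\,l!$, for constants $c,C>0$. Bernstein's inequality gives
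\[
\max_M|\G_n(\hat\psi_M-g_M)|=O_P\big(\sqrt{L_se^{-cb}}+L_s/\sqrt n\big).
\]
The same estimates give $\max_M|\Var_Fg_M-1|\lesssim\delta_k+e^{-cb/2}$. All these errors are $O_P(n^{-1/12})$, so $\eta\to0$. The bound of Lemma~\ref{lem:oracle} thus tends to zero for the oracle that reruns the procedure on all $p$ predictors.

\emph{Step 2: the Gram matrices move little along the oracle path.} Let $G_Q(h)$ be the Gram matrix of $S(h)$. We claim that
\begin{equation}\label{eq:gram}
\sup\big|u_1^\top(G_Q(h)-G_Q)u_2\big|=O_P(R/\sqrt n).
\end{equation}
The supremum is over $M\in\fM$, $|h|\le R$, fitting sets $Q$ and sparse unit vectors $u_1,u_2$. Given the pilot sample, the mean of the bilinear form is $(F_h-F)[(u_1^\top Z)(u_2^\top Z)]$. This is $O(R/\sqrt n)$ by Cauchy--Schwarz and \eqref{eq:tilt}.

For the fluctuation, each entry of $Z_i(h)Z_i(h)^\top-Z_iZ_i^\top$ is bounded by
\[
W_i=\sum_{j\text{ live}}\big(\|Z_{ij}\|_\infty^2+\|Z_i\|_\infty^2\big),\qquad \E W_i^2\lesssim\kappa\log^2(2p).
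\]
As $M$, $h$, $Q$ and the entry vary, the vector of summands takes at most $|\fM|(N+1)(K+1)(p+1)^2$ values. By \eqref{eq:max}, the centered entries of $G_Q(h)-G_Q$ are uniformly $O_P(\sqrt{kL_s}\log(2p)/n)$. Passing to sparse unit vectors costs a factor $s+2$. The result is $O_P(\sqrt{kL_s^3}/n)=o_P(n^{-1/2})$, which proves \eqref{eq:gram}.

\emph{Step 3: predictors outside $J$ do not enter.} Suppose $|J|\le s$, and fix $Q$ and $\lambda$. The fit $\hat\beta$ on $S$ is supported in $J$. By \eqref{eq:sparse} and \eqref{eq:gram}, the $J\times J$ blocks of $G_Q$ and $G_Q(h)$ have eigenvalues bounded away from zero, with probability tending to one. Comparing the objective at $\hat\beta$ and at $0$ gives $\|\hat\beta\|_2=O(1)$.

Let $\tilde\beta$ be the fit on $S(h)$ restricted to $J$. Strong convexity gives
\[
\|\tilde\beta-\hat\beta\|_2\lesssim\big\|\big((G_Q(h)-G_Q)v(\hat\beta)\big)_J\big\|_2=O_P(R/\sqrt n).
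\]
For every predictor $j\notin J$, \eqref{eq:sparse} and \eqref{eq:gram} now give
\[
\big|(G_Q(h)v(\tilde\beta))_j\big|\le\rho\lambda+O_P(R/\sqrt n).
\]
These bounds are uniform in $j$, $Q$, $\lambda$ and $h$. Since $R=o(\sqrt n\min\Lambda)$, with probability tending to one the right side is always below $\lambda$. The KKT conditions then show that $\tilde\beta$ is the unique unrestricted fit. So the restricted and unrestricted oracle pivots coincide with probability tending to one.

\emph{Step 4: copies.} For $|J'|\le s$, let $\cM_{J'}$ be the procedure that uses only the predictors in $J'$. All solutions of a Lasso problem have the same gradient, so $\cM_J(S)=\cM(S)$. By Proposition~\ref{prop:entropy}, each $\cM_{J'}$ has entropy $O(KL_s^3)$. In the proof of Lemma~\ref{lem:copy}, add $J'$ to the parameters $(M,z,t)$. This multiplies the number of patterns by at most $(p+1)^s$, and we may substitute $J'=J$ on $\{|J|\le s\}$. The resulting bound is $O(\sqrt{kKL_s^3/n})=o(1)$.

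Together with Step 3, this shows that the left side of Lemma~\ref{lem:copy} tends to zero for the restricted pivot and the unrestricted oracle. The proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:power} now apply.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
We construct null laws under which $\cS$ acts as a threshold on the sample mean of $Y$, while the selected data do not reveal that the threshold exists.

\emph{Step 1: the conditional law.} Choose $r\to\infty$ with $r\le\log n$ and $r^3\sqrt n=o(\log d)$. Put
\[
t=\lceil r\sqrt n\rceil,\qquad\zeta=e^{-r^2},\qquad q_1=t/n,\qquad q_0=\zeta^2q_1 .
\]
For $e=0,1$, let $f_e(l;\nu)$ be the $\mathrm{Bin}(\nu,q_e)$ probability of $l$. Let $m=\lceil\zeta/f_0(t;\lfloor n/2\rfloor)\rceil$. If $Y=1$, set $X=0$. If $Y=-1$, let the first $m$ coordinates of $X$ be independent $\mathrm{Bernoulli}(q_0)$ variables, and let the others be zero.

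Write $\nu=\#\{i:Y_i=-1\}$ and $T=n^{-1/2}\sum_iY_i=(n-2\nu)/\sqrt n$. The estimates below hold for large $n$, uniformly over $|T|\le A$, for any fixed $A$. We have $f_e(t;\nu+1)/f_e(t;\nu)=(\nu+1)(1-q_e)/(\nu+1-t)$. Also $f_e(l+1;\nu)/f_e(l;\nu)\le2/3$ for $l\ge t$. Therefore
\begin{equation}\label{eq:bin}
\frac t{2n}\le\log\frac{f_e(t;\nu+1)}{f_e(t;\nu)}\le\frac{3t}n,\qquad\sum_{l\ge t}f_e(l;\nu)\le3f_e(t;\nu).
\end{equation}
The usual bounds on binomial coefficients give $(\zeta^2/9)^t\le f_0(t;\nu)\le(3\zeta^2)^t$. Hence $\log m=O(r^3\sqrt n)$, so $m\le d$. With \eqref{eq:bin} we also get
\begin{equation}\label{eq:base}
m\,f_0(t;\nu)=\zeta\exp\{O(r)\}\to0 .
\end{equation}
Since $T$ is tight under $F_{n,h}$, a union bound shows that $\Pb_{F_{n,h}}(\cS)\to1$ for every $h\ge0$.

\emph{Step 2: a hidden threshold.} Fix $c\in\R$ and take $A>|c|$. Put $\nu_c=\lfloor(n-c\sqrt n)/2\rfloor$ and $w=1/(mf_1(t;\nu_c))$. We have $f_1(t;\nu_c)/f_0(t;\nu_c)\ge\zeta^{-2t}\exp(-2t)$, so $w\to0$ by \eqref{eq:base}. Modify $F_{n,0}$ by giving each of the first $m$ coordinates the parameter $q_1$ instead of $q_0$, independently with probability $w$. Every law so obtained has $\theta=0$. Let $\mathbb Q_c$ be the resulting mixture law of the sample.

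Given $Y_1,\dots,Y_n$, the $m$ column totals are i.i.d.\ under $\mathbb Q_c$, with law $(1-w)f_0+wf_1$. Put
\[
\mu(\nu)=mwf_1(t;\nu)=f_1(t;\nu)/f_1(t;\nu_c).
\]
Fix $\delta>0$. By \eqref{eq:bin}, $\mu\to\infty$ on $\{-A\le T\le c-\delta\}$, and $\mu\to0$ on $\{c+\delta\le T\le A\}$. On the first set, the conditional probability of $\cS$ under $\mathbb Q_c$ is at most $\exp(-\mu)\to0$.

\emph{Step 3: above the threshold, the modification cannot be detected.} We show that on the second set, the conditional laws of $X_1,\dots,X_n$ under $\mathbb Q_c$ and $F_{n,0}^n$ are at total variation distance $o(1)$. Given its total, a column has the same law in both cases. So it suffices to compare the totals.

In the mixture, replace $f_1$ by $f_1\one\{l<t\}+f_0\sum_{l'\ge t}f_1(l')$. By \eqref{eq:bin}, this changes the joint law by at most $3\mu$ in total variation. Put $a_l=f_1(l)^2/f_0(l)$. The $\chi^2$ divergence of one modified total from $f_0$ is at most $w^2\sum_{l<t}a_l$. For $1\le l\le t$,
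\[
\frac{a_{l-1}}{a_l}=\frac l{\nu-l+1}\cdot\frac{q_0(1-q_1)^2}{q_1^2(1-q_0)}\le3\zeta^2 .
\]
By \eqref{eq:base},
\[
mw^2\sum_{l<t}a_l\le6\zeta^2mw^2a_t=\frac{6\zeta^2\mu^2}{mf_0(t;\nu)}=\mu^2\,\zeta\exp\{O(r)\}\to0 .
\]
The quantity $1+\chi^2$ is multiplicative over independent coordinates. So the $\chi^2$ divergence of the product tends to zero, which proves the claim.

\emph{Step 4: power.} Combine Steps 1--3, and then let $\delta\to0$ and $A\to\infty$. Since $T$ is asymptotically normal,
\[
\E_{\mathbb Q_c}\big[(\varphi_n-\alpha)\one_{\cS}\big]=\E_{F_{n,0}}\big[(\varphi_n-\alpha)\one\{T>c\}\big]+o(1).
\]
By \eqref{eq:valid}, the right side has $\limsup$ at most zero, for every $c$.

The likelihood ratio of $F_{n,h}^n$ to $F_{n,0}^n$ is $\prod_i(1+hY_i/\sqrt n)$. It differs from $\exp(hT-h^2/2)$ by $o_P(1)$. Both are bounded in $L^2$, so the difference tends to zero in $L^1$. Using $\exp(hT)=\int h\exp(hc)\one\{T>c\}\,dc$, we obtain
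\[
\E_{F_{n,h}}\varphi_n-\alpha=\int_{\R}h\exp(hc-h^2/2)\,\E_{F_{n,0}}\big[(\varphi_n-\alpha)\one\{T>c\}\big]\,dc+o(1).
\]
By Hoeffding's inequality, the integrand is dominated by the integrable function $h\exp(hc-c_+^2/2)$. The reverse Fatou lemma gives $\limsup\E_{F_{n,h}}\varphi_n\le\alpha$.
\end{proof}

\end{document}
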